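\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Multifractal Formalism for Limit State Functions of Overlapping Rational Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
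We determine the H\"older spectrum of limit state functions of random complex dynamical systems whose generators overlap. Consider a component of the space of expanding tuples of rational maps, or of polynomials, which contains a tuple satisfying the separation condition. For almost every tuple in this component with critical exponent less than two, the entire spectrum of every non-constant continuous fixed function of the transition operator is the Legendre transform of the free energy. Neither the open set condition nor transversality is assumed. The main step is to show, at every point and every scale, that overlapping branches do not cancel.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Random iteration of rational maps goes back to Forn\ae ss and Sibony \cite{FS}, and the dynamics of rational semigroups to Hinkkanen and Martin \cite{HM}. Sumi \cite{Su11} showed that the averaged dynamics of such a system often converges to continuous \emph{limit state functions} which vary only on the Julia set. The basic example is the probability of escaping to infinity, known as a devil's coliseum. Jaerisch and Sumi \cite{JS15} computed the H\"older spectrum of these functions for expanding semigroups with the separation condition; see also \cite{JS17}, and \cite{JS20} for the real line under the open set condition. Separation is a severe restriction. For instance, it fails as soon as the Julia sets of two generators meet.

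For \emph{measures} with overlaps there is by now a substantial theory. It includes the work of Hochman \cite{Ho}, Shmerkin \cite{Sh} and Barral and Feng \cite{BF} on self-similar measures, and the dimension formula of Feng and Rapaport \cite{FR} for holomorphic iterated function systems. Sumi and Urba\'nski \cite{SU13} computed the dimension of Julia sets in families of rational semigroups which satisfy a transversality condition. Closest to this paper, B\'ar\'any, Simon and \'Spiewak \cite{BSS} used transversality to obtain the whole spectrum of typical self-similar measures on the line.

Limit state functions present a further difficulty. Overlapping pieces of a measure can only add up, whereas a function on the sphere has no monotonicity, and its overlapping pieces may cancel. Cancellation at even a small set of points could change the decreasing part of the spectrum. In this paper we rule it out at \emph{every} point, for almost every semigroup in the range described below, and we deduce the full multifractal formalism.

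We now fix the setting. Let $I=\{1,\dots,m\}$ with $m\ge2$, and fix degrees $d_i\ge2$. Let $\mathcal X$ be either the space of all \emph{multi-maps} $f=(f_i)_{i\in I}$ of rational maps with $\deg f_i=d_i$, or the space of all such multi-maps of polynomials. It is a connected complex manifold, and ``almost every'' refers to Lebesgue measure in local coordinates. For $f\in\mathcal X$ let $G$ be the semigroup generated by the $f_i$, with Julia set $J=J(G)$ and Fatou set $F(G)$. For a word $w=(w_1,\dots,w_n)$ put $f_w:=f_{w_n}\circ\dots\circ f_{w_1}$. The skew product $\tilde f(\omega,z):=((\omega_{n+1})_{n\ge1},f_{\omega_1}(z))$ acts on its Julia set
\[
\tilde J=\{(\omega,z)\in I^{\N}\times\Chat: f_{\omega|n}(z)\in J\text{ for all }n\ge0\}.
\]
We call $f$ \emph{expanding} if the spherical derivatives $\|f_{\omega|n}'(z)\|$ grow exponentially, uniformly on $\tilde J$. This is an open condition. The \emph{separation condition} requires the sets $f_i^{-1}(J)$ to be pairwise disjoint.

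\begin{defn}
A connected component $\mathcal W$ of the set of expanding multi-maps in $\mathcal X$ is \emph{admissible} if at least one of its members satisfies the separation condition.
\end{defn}

Let $p\in(0,1)^I$ be a probability vector, and put $p_w:=p_{w_1}\cdots p_{w_n}$. The transition operator is $M\varphi:=\sum_ip_i\,\varphi\circ f_i$. In this paper a \emph{limit state function} is a continuous $\rho:\Chat\to\C$ with $M\rho=\rho$. Following \cite{JS15}, put $Q(\rho,z,r):=\sup_{y\in B(z,r)}|\rho(y)-\rho(z)|$ and
\[
Q_*(\rho,z):=\liminf_{r\to0}\frac{\log Q(\rho,z,r)}{\log r},\qquad Q^*(\rho,z):=\limsup_{r\to0}\frac{\log Q(\rho,z,r)}{\log r}.
\]
Let $R_*(\rho,\alpha)$ and $R^*(\rho,\alpha)$ be the sets on which $Q_*=\alpha$ and $Q^*=\alpha$ respectively, and let $R(\rho,\alpha)$ be their intersection. Let $H(\rho,\alpha)$ be the set on which the pointwise H\"older exponent of $\rho$ equals $\alpha$. It coincides with $R_*(\rho,\alpha)$ by \cite[Lemma 5.1]{JS15}.

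Put $\psi(\omega,z):=\log p_{\omega_1}$ and $\zeta(\omega,z):=-\log\|f'_{\omega_1}(z)\|$. The \emph{free energy} $t:\R\to\R$ is defined by $\mathcal P(\beta\psi+t(\beta)\zeta)=0$, where $\mathcal P$ is the topological pressure of $\tilde f|_{\tilde J}$. The \emph{critical exponent} $\delta(f):=t(0)$ does not depend on $p$. Let $\alpha_-$ and $\alpha_+$ be the infimum and the supremum of $-t'$, and let $t^*(c):=\sup_\beta\{\beta c-t(\beta)\}$. Our first main result is the following.

\begin{thm}[Theorem \ref{thm:mf}]\label{thm:A}
Let $\mathcal W$ be admissible. For almost every $f\in\mathcal W$ with $\delta(f)<2$, the following holds for every $p$ and every non-constant limit state function $\rho$.
\begin{enumerate}
\item We have $\alpha_-<\alpha_+$. The function $\rho$ is H\"older continuous with every exponent less than $\alpha_-$, and $\alpha_-\le Q_*(\rho,z)\le Q^*(\rho,z)\le\alpha_+$ for every $z\in J$.
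\item For every $\alpha\in(\alpha_-,\alpha_+)$,
\[
\dim_HH(\rho,\alpha)=\dim_HR_*(\rho,\alpha)=\dim_HR(\rho,\alpha)=\dim_HR^*(\rho,\alpha)=-t^*(-\alpha).
\]
\end{enumerate}
\end{thm}

The exceptional null set is the same for all $p$ and $\rho$. In Section \ref{sec:ex} we give open sets of multi-maps to which the theorem applies and on which the separation condition fails.

Theorem \ref{thm:A} rests on our second main result. Consider the words $w$ which expand a small disc $B(z,r)$ to a definite size and leave it in contact with $J$. Let $P(z,r)$ be the largest of their weights $p_w$; the precise definition is in Section \ref{sec:prel}.

\begin{thm}[Theorem \ref{thm:nocancel}]\label{thm:B}
For $f$, $p$ and $\rho$ as in Theorem \ref{thm:A}, and for every $\eps>0$, there is $r_0>0$ such that for all $z\in J$ and $r<r_0$,
\[
Q(\rho,z,r)\le r^{-\eps}P(z,r)\qquad\text{and}\qquad Q(\rho,z,2r)\ge r^{\eps}P(z,r).
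\]
In particular, the pointwise H\"older exponent of $\rho$ at every $z\in J$ equals $\liminf_{r\to0}\log P(z,r)/\log r$.
\end{thm}

\begin{rem*}
The formula in Theorem \ref{thm:A} is impossible when $\delta(f)>2$, and ``almost every'' cannot be replaced by ``every'' (Section \ref{sec:ex}). We do not know whether admissibility is needed. It is used only in \eqref{eq:nondeg}. The paper \cite{JS15} also treats eigenfunctions of $M$ with other unimodular eigenvalues, which we do not consider.
\end{rem*}

\begin{rem*}
Several ingredients have predecessors. Bounded order of vanishing in analytic families is used in \cite{Ho,ST} to obtain exponential separation. Here it yields a substitute for transversality (Lemma \ref{lem:key}). Controlling all ergodic measures through countably many is in the spirit of \cite{BSS}. The bound in Corollary \ref{cor:typ}(2) is a form of Feng's asymptotically weak separation condition \cite{Fe}. Finiteness of the local symmetries of the Julia set of one map is due to Levin \cite{Le}, and averaging entropy over scales is familiar from \cite{HS}.
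\end{rem*}

The paper is organised as follows. Section \ref{sec:prel} describes $\rho$ and the conformal measures on a small disc. In Section \ref{sec:overlaps} we show that overlaps are rare for almost every multi-map. Section \ref{sec:sym} treats local symmetries of $J$. In Section \ref{sec:appl} we show that cancellation would force a symmetry of a kind which does not exist, and we prove the main results. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prel}

Let $f$ be expanding. We use the following standard facts; see \cite{Su05,PU} and \cite[Sections 2 and 3]{JS15}. The Fatou set is non-empty and forward invariant, $J=\bigcup_if_i^{-1}(J)$, and $\dim_HJ\le\delta(f)$. The map $\tilde f|_{\tilde J}$ is open, distance expanding and topologically exact. We call $\omega$ a \emph{coding} of $z$ if $(\omega,z)\in\tilde J$. Every $z\in J$ has a coding, and $z$ is \emph{preperiodic} if it has a coding $\omega$ such that $(\omega,z)$ is preperiodic under $\tilde f$.

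After a rotation we may assume $\infty\in F(G)$. From now on discs and derivatives are Euclidean, which changes $\zeta$ by a coboundary. The letters $C$ and $c$ denote positive constants which may change from line to line. There are $R,\chi>0$ such that, for every $y\in J$ and every word $w$, every branch $\phi$ of $f_w^{-1}$ is conformal on $B(y,R)$, has distortion $\sup|\phi'|/\inf|\phi'|\le2$ there, and satisfies $|\phi'|\le C\e^{-\chi|w|}$.

Let $\tilde\nu_\beta$ be the conformal measure of $\beta\psi+t(\beta)\zeta$, and let $\tilde\mu_\beta$ be its equilibrium state. They are equivalent, with densities bounded above and below. The projection $\nu_\beta$ of $\tilde\nu_\beta$ has support $J$. For a word $w$ put $\nu_\beta^w(A):=\tilde\nu_\beta([w]\times A)$. If $f_w$ is conformal on $A$, then
\begin{equation}\label{eq:conf}
\nu_\beta^w(A)=p_w^\beta\int_{f_w(A)}|(f_w^{-1})'|^{t(\beta)}\,d\nu_\beta .
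\end{equation}
The case $\beta=1$ plays a special role, and we write $\tilde\nu,\tilde\mu,\nu,\nu^w,t$ for $\tilde\nu_1,\tilde\mu_1,\nu_1,\nu_1^w,t(1)$. For a conformal map $g$ put
\[
g^\star\nu(A):=\int_{g(A)}|(g^{-1})'|^t\,d\nu .
\]
Thus $\nu^w=p_wf_w^\star\nu$ wherever $f_w$ is conformal. In parallel, put $\rho^w:=p_w\,\rho\circ f_w$.

\subsection{Stopping words}

Let $L\ge1$ bound $|f_i'|$ on $f_i^{-1}(J)$ for all $i$, and put $\varrho:=R/(100L)$. Let $z\in\C$ and $r<\varrho$. A word $w$ is \emph{alive} for $B(z,r)$ if $f_w(B(z,r))$ meets $J$. Prefixes of alive words are alive. Let $S(z,r)$ be the set of alive words $w$ such that $r|f_w'(z)|\ge\varrho$, while no proper prefix of $w$ satisfies this inequality. Put
\[
P(z,r):=\max_{w\in S(z,r)}p_w .
\]
Let $S_v(z,r)$ be the set of words in $S(z,r)$ which begin with $v$.

\begin{lem}\label{lem:dec}
If $w$ is a prefix of a word in $S(z,r)$, then on $B(z,10r)$ the map $f_w$ is conformal, has distortion at most $2$, and satisfies $r|f_w'|\le4L\varrho$. The words in $S(z,r)$ have length comparable to $\log(1/r)$.

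Let $v$ be a word, possibly empty, with no proper prefix in $S(z,r)$. Then $\nu^v_\beta=\sum_{w\in S_v(z,r)}\nu_\beta^w$ on $B(z,r)$, and
\begin{equation}\label{eq:mass}
c\,\nu^v_\beta(B(z,r))\le r^{t(\beta)}\sum_{w\in S_v(z,r)}p_w^\beta\le C\nu^v_\beta(B(z,2r)).
\end{equation}
If $\rho$ is a limit state function which is locally constant on $F(G)$, then $\rho^v-\sum_{w\in S_v(z,r)}\rho^w$ is constant on $B(z,r)$, and
\begin{equation}\label{eq:osc}
\osc(\rho^v,B(z,r))\le C\sum_{w\in S_v(z,r)}p_w\le Cr^{-t}\nu^v(B(z,2r)).
\end{equation}
\end{lem}

\begin{proof}
Choose $y\in B(z,r)$ with $f_w(y)\in J$. By induction on $|w|$ we have $r|f_w'(y)|\le2L\varrho$. Hence the inverse branch on $B(f_w(y),R)$ which sends $f_w(y)$ to $y$ covers $B(y,25r)$. This gives the first paragraph.

Every coding of a point of $J\cap B(z,r)$ has exactly one prefix in $S(z,r)$. For $w\in S(z,r)$, the set $f_w(B(z,2r))$ contains a disc of radius $\varrho/2$ centred in $J$. So \eqref{eq:mass} follows from \eqref{eq:conf}. Finally, iterate $\rho^u=\sum_i\rho^{ui}$, and note that $\rho^u$ is constant on $B(z,r)$ if $u$ is not alive.
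\end{proof}

\subsection{Simple discs}

For $\xi=(\omega,z)\in\tilde J$ put
\[
D(\xi):=\min\Bigl\{1,\ \min_{i\ne\omega_1}\dist\bigl(z,f_i^{-1}(J)\bigr)\Bigr\}.
\]
The compact set $O:=\{D=0\}$ is the \emph{overlap set}. For $K\ge\log(1/\varrho)$ and $z\in J$, we call $B(z,r)$ \emph{$K$-simple} if the words in $S(z,r)$ have a common prefix $u$ with $r|f_u'(z)|\ge\e^{-K}$. In that case $u$ is the only alive word of its length.

Given $\xi=(\omega,z)\in\tilde J$, write $a_j:=\log|f'_{\omega|j}(z)|$ and $D_j:=D(\tilde f^j\xi)$. Define the possibly empty intervals
\[
E_j(K):=[a_j+K,\ a_j+\log(2/D_j)].
\]

\begin{lem}\label{lem:simple}
Suppose that $v=\omega|j_0$ has no proper prefix in $S(z,r)$ and that $\log(1/r)\notin\bigcup_{j\ge j_0}E_j(K)$. Then the words in $S_v(z,r)$ have a common prefix $u$, extending $v$, with $r|f_u'(z)|\ge\e^{-K}$.
\end{lem}

\begin{proof}
The longest common prefix has the form $u=\omega|j$ with $j\ge j_0$. If $r\e^{a_j}<\e^{-K}$, then $u\notin S(z,r)$, so $ui$ is alive for some $i\ne\omega_{j+1}$. Then $D_j\le2r\e^{a_j}$, and $\log(1/r)\in E_j(K)$.
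\end{proof}

Since $a_j\ge\chi j-C$, it follows that for $T\ge1$,
\begin{equation}\label{eq:badscales}
\Leb\{s\in[\log(1/\varrho),T]:B(z,\e^{-s})\text{ is not $K$-simple}\}\le\sum_{j\le CT}\bigl(\log(2/D_j)-K\bigr)_+ .
\end{equation}
If the orbit of $\xi$ stays away from $O$, then for some $K$ all small discs centred at $z$ are $K$-simple.

\section{Overlaps of Typical Multi-maps}\label{sec:overlaps}

Let $\mathcal W$ be admissible, and let $f^0\in\mathcal W$ satisfy $\delta(f^0)<2$. Choose coordinates $\lambda\mapsto f^\lambda$ on a small polydisc $4\Lambda$ centred at $f^0$. Countably many such polydiscs $\Lambda$ cover $\{\delta<2\}$, so we work in one of them.

Let $Z$ be the Julia set of $\tilde f^0$. By structural stability (see \cite{SU10}) there are holomorphic functions $x_\xi:4\Lambda\to\C$, depending continuously on $\xi\in Z$, such that $\xi\mapsto(\omega(\xi),x_\xi(\lambda))$ conjugates $\tilde f^0|_Z$ to $\tilde f^\lambda$ on its Julia set. We use this conjugacy to identify these sets. The functions $x_\xi$ continue analytically along every path in $\mathcal W$, keeping their codings. Continuing to a separated multi-map, we see that
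\begin{equation}\label{eq:nondeg}
x_\xi\not\equiv x_\eta\quad\text{whenever }\omega_1(\xi)\ne\omega_1(\eta).
\end{equation}

Fix a fine Markov partition of $Z$ on whose elements $\omega_1$ is constant. It gives a finite-to-one coding of $Z$ by a mixing subshift of finite type $\Sigma$. We regard functions on $Z$ as functions on $\Sigma$.

Fix $\delta'\in(\delta(f^0),2)$. If $\Lambda$ is small enough, then
\begin{equation}\label{eq:net}
\{x_\eta:\eta\in Z\}\text{ has an $s$-net of at most }Cs^{-\delta'}\text{ elements in the supremum norm on }4\Lambda
\end{equation}
for all $s<1$. Indeed, given $\eps>0$ and $\Lambda$ small, the functions $x_\eta$ belonging to one $n$-cylinder differ by at most $C\exp((1-\eps)S_n\zeta)$, where the Birkhoff sum $S_n\zeta$ is computed for $f^0$. By the Gibbs property there are $O(s^{-\delta(f^0)/(1-\eps)})$ cylinders at which this bound first drops below $s$.

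The next lemma replaces transversality. Two of the functions $x_\eta$ may be tangent to high order, but some derivative of their difference is almost transverse at a suitable scale.

\begin{lem}\label{lem:key}
Let $\Lambda'$ be a polydisc with $4\Lambda'\subset4\Lambda$, and let $Y\subset Z$ be compact. Let $\mathcal H$ be a bounded family of holomorphic functions on $4\Lambda'$ which is closed under locally uniform convergence. Suppose that $h\not\equiv x_\eta$ for all $h\in\mathcal H$ and $\eta\in Y$. Then there are $C,c>0$ such that for all $h\in\mathcal H$ and $r>0$,
\[
\Leb\Bigl\{\lambda\in\Lambda':\min_{\eta\in Y}|h(\lambda)-x_\eta(\lambda)|\le r\Bigr\}\le Cr^c .
\]
\end{lem}

\begin{proof}
By compactness there are $n$ and $c_0>0$ such that, for all $h$ and $\eta$ and at every point of $\overline{\Lambda'}$, some partial derivative of $h-x_\eta$ of order at most $n$ has modulus at least $c_0$. Choose $\eps>0$ with $\delta'+3\eps<2$, and put $r_k:=r^{\eps^k}$. We may assume that $r$ is so small that $r_n<c_0$.

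Suppose $|h(\lambda)-x_\eta(\lambda)|\le r$. Let $k<n$ be minimal such that some derivative of $h-x_\eta$ of order at most $k+1$ exceeds $r_{k+1}$ in modulus at $\lambda$. Put $s:=r_k$. Then there are a multi-index $\kappa$ of order $k$ and a coordinate $l$ with
\[
|\partial^\kappa(h-x_\eta)(\lambda)|\le s,\qquad|\partial_l\partial^\kappa(h-x_\eta)(\lambda)|>s^\eps .
\]
Replace $x_\eta$ by an element $x_{\eta'}$ of the $s$-net \eqref{eq:net}. By Cauchy's estimates, $\lambda$ lies in
\[
X:=\{|\Phi|\le Cs,\ |\partial_l\Phi|\ge s^\eps/2\}\cap\Lambda',\qquad\text{where }\Phi:=\partial^\kappa(h-x_{\eta'}).
\]

Consider a complex line in the direction $l$ which meets $X$. The function $\Phi$ is bounded on $3\Lambda'$, and its derivative along the line is at least $s^\eps/2$ at some point of $\Lambda'$. By Jensen's formula, $\Phi$ takes each value $O(\log(1/s))$ times on the part of the line in $\Lambda'$. By the area formula, the slice of $X$ has area at most $Cs^{2-2\eps}\log(1/s)$. Hence $\Leb(X)\le Cs^{2-3\eps}$. Summing over $\eta'$, $\kappa$, $l$ and $k$ gives the bound $C\sum_{k<n}r_k^{2-\delta'-3\eps}$.
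\end{proof}

By \eqref{eq:nondeg} the lemma applies to $\mathcal H=\{x_\xi:\omega_1(\xi)=i\}$ and $Y=\{\eta:\omega_1(\eta)\ne i\}$. Writing $D_\lambda$ for the function $D$ of $f^\lambda$, we obtain
\begin{equation}\label{eq:weaktrans}
\Leb\{\lambda\in\Lambda:D_\lambda(\xi)\le r\}\le Cr^c\qquad\text{for all }\xi\in Z\text{ and }r>0 .
\end{equation}

We also need a countable family of test functions. For a periodic point $\xi\in Z$, let $\kappa_\xi$ be the Koenigs linearising coordinate at the repelling periodic point $x_\xi(\lambda)$, normalised to have derivative one. It is defined on a disc about that point and is holomorphic in $\lambda$. Let $\mathcal T$ consist of the functions
\begin{equation}\label{eq:test}
\lambda\mapsto\kappa_{\xi'}^{-1}\left(\frac{\kappa_{\xi'}(x_{\eta'})}{\kappa_\xi(x_\eta)}\,\kappa_\xi(x_\theta)\right),
\end{equation}
where $\xi,\xi'$ are periodic and $\eta,\eta',\theta$ are preperiodic. We consider each of them on all polydiscs $\Lambda'$ with rational data for which it is defined and bounded on $4\Lambda'$.

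\begin{prop}\label{prop:typ}
For almost every $\lambda\in\Lambda$, the multi-map $f=f^\lambda$ has the following properties.
\begin{enumerate}
\item[(T1)] Let $\mu$ be any ergodic invariant measure on $\Sigma$. For $\mu$-almost every $\xi$, neither $\xi$ nor any of its iterated preimages in $\Sigma$ lies in $O$.
\item[(T2)] $\log D$ is integrable for the equilibrium state of every H\"older potential.
\item[(T3)] No preperiodic point of $\tilde f$ lies in $O$.
\item[(T4)] If $h\in\mathcal T$ is defined near $\lambda$ and $h(\lambda)\in J$, then for some $K$ there are arbitrarily small $K$-simple discs centred at $h(\lambda)$.
\item[(T5)] Let $\xi$ be a periodic point of $\tilde f$ with coding $1^\infty$ and least period at least $2$. Its multiplier is not real. If a positive power of it equals a positive power of the multiplier of a periodic point $\eta$ of $\tilde f$, then $\eta$ lies on the orbit of $\xi$.
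\end{enumerate}
\end{prop}

\begin{proof}
(T1) and (T2). Let $O_n\subset\Sigma$ be the union of the $n$-cylinders which meet $\{D_\lambda\le\e^{-n}\}$. On $O_n$ the function $D_\lambda$ is exponentially small in $n$, uniformly in $\lambda$. Let $m_1,m_2,\dots$ enumerate the Markov measures on $\Sigma$ of finite order which have uniform initial distribution and positive rational probabilities on all allowed transitions. By \eqref{eq:weaktrans}, Fubini's theorem and the Borel--Cantelli lemma, there is $c_1>0$ such that for almost every $\lambda$ and every $j$,
\[
m_j(O_n)\le\e^{-c_1n}\quad\text{for all large }n .
\]

Let $\mu$ be ergodic. Approximate $\mu$ in entropy by Markov measures, and apply the theorems of Birkhoff and of Shannon--McMillan--Breiman. This gives $j$ such that, for $\mu$-almost every $\xi$,
\begin{equation}\label{eq:dom}
\mu[\xi|n]\le\e^{c_1n/2}\,m_j[\xi|n]\quad\text{for all large }n .
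\end{equation}
Fix a word $u$ of $\Sigma$. The ratio $m_j[u\,\xi|n]/m_j[\xi|n]$ is bounded below whenever $u\xi$ is allowed. So the set of $\xi$ which satisfy the inequality \eqref{eq:dom} at time $n$ and for which $u\xi\in O$ has $\mu$-measure at most $C\e^{-c_1n/2}$. This proves (T1). If $\mu$ is the equilibrium state of a H\"older potential, then its conditional probabilities are uniformly approximated by Markov ones. So $j$ can be chosen such that \eqref{eq:dom} holds for all $\xi$, uniformly. Then $\mu(O_n)$ decays exponentially, which proves (T2).

(T3). This follows from \eqref{eq:weaktrans}, because there are countably many preperiodic points.

(T4). Fix $h\in\mathcal T$. If $h\not\equiv x_\eta$ for all $\eta\in Z$, then $h(\lambda)\notin J$ for almost every $\lambda$, by Lemma \ref{lem:key} with $Y=Z$. Suppose $h\equiv x_\eta$. By \eqref{eq:weaktrans} and Fatou's lemma,
\[
\int_\Lambda\liminf_{n\to\infty}\frac1n\sum_{j<n}\bigl(\log(2/D_\lambda(\tilde f^j\eta))-K\bigr)_+\,d\lambda\le C\e^{-cK}.
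\]
So for almost every $\lambda$ the integrand tends to zero as $K\to\infty$. Now apply \eqref{eq:badscales}.

(T5). The multipliers $\mathfrak m_\xi$ and $\mathfrak m_\eta$ are holomorphic in $\lambda$, and there are countably many pairs $\xi,\eta$. So it suffices to show that $\mathfrak m_\xi$ is not constant, and that an identity $\mathfrak m_\xi^k\equiv\mathfrak m_\eta^l$ forces $\eta$ to lie on the orbit of $\xi$.

Let $n$ be the period of $\xi$, and let $v$ be the word read along one period of $\eta$. The algebraic set
\[
\{(g,x,y)\in\mathcal X\times\Chat^2:g_1^n(x)=x,\ g_v(y)=y\}
\]
is finite over $\mathcal X$. Let $X$ be the irreducible component containing the graph of $(x_\xi,x_\eta)$. It maps onto $\mathcal X$. The multipliers extend to regular functions on $X$, and any identity between them holds on all of $X$.

Consider points of $X$ over multi-maps of the form $g_i=z^{d_i}+c_i$. At such a point $x\ne\infty$. For otherwise, since $\infty$ is a simple fixed point of $g_1^n$, we would have $g_1(x)=x$ on an open subset of $X$, and hence on $X$. Take $c_i=(b_iT)^{d_i}$ with $b_i\in[1,2]$, and let $T\to\infty$. Every finite periodic orbit then stays in $B(0,3T)$. So it has modulus $(1+o(1))b_iT$ at each point where $g_i$ is applied. Therefore $|\mathfrak m_\xi|\sim(d_1(b_1T)^{d_1-1})^n$, and $\mathfrak m_\xi$ is not constant. If $\mathfrak m_\xi^k\equiv\mathfrak m_\eta^l$, then $y\ne\infty$ for large $T$, and
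\[
|\mathfrak m_\eta|\sim\prod_jd_{v_j}(b_{v_j}T)^{d_{v_j}-1}.
\]
Since the $b_i$ are arbitrary, $v$ contains only the letter $1$.

Now take an irreducible curve in $X$ which lies over the line on which $g_1=z^{d_1}+c$ and the other maps are fixed. On this curve $\mathfrak m_\xi\to\infty$ as $c\to\infty$, so $\mathfrak m_\xi$ has a zero. There $\mathfrak m_\eta=0$ as well. If $y=\infty$ at this point, then $y=\infty$ nearby on the curve, and $\mathfrak m_\xi$ would vanish identically on the curve. So both $x$ and $y$ belong to the cycle of the critical point $0$, and $y=g_1^j(x)$ for some $j$. Both are simple periodic points, so this relation holds on an open subset of $X$, and hence on $X$.
\end{proof}

\begin{defn}
We call $f=f^\lambda$ \emph{typical} if it satisfies (T1)--(T5).
\end{defn}

By \eqref{eq:net}, the Julia set of a typical multi-map has dimension less than two.

\begin{cor}\label{cor:typ}
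Let $f$ be typical.
\begin{enumerate}
\item The kernel Julia set $\bigcap_{g\in G}g^{-1}(J)$ is empty, and every limit state function is locally constant on $F(G)$.
\item For every $\eps>0$ we have $\card S(z,r)\le r^{-\eps}$ for all $z$ and all sufficiently small $r$.
\item A non-constant limit state function is non-constant on every disc centred in $J$.
\end{enumerate}
\end{cor}

\begin{proof}
By (T1), every invariant measure gives $O$ measure zero.

(1) The product of $I^\N$ with the kernel Julia set is a compact forward invariant subset of $O$, so it is empty. When the kernel Julia set is empty, all unitary eigenfunctions of $M$ are locally constant on $F(G)$ by \cite[Theorem 3.15 (1)]{Su11}.

(2) Let $\eta>0$. By compactness of the set of invariant measures, there is $d>0$ such that every sufficiently long orbit segment spends at most a proportion $\eta$ of its time in $\{D\le d\}$. Let $w\in S(z,r)$, and choose $\xi\in\tilde J$ over $B(z,r)$ whose coding begins with $w$. If the prefix $w|j$ has two alive one-letter extensions, then $D(\tilde f^j\xi)\le C\e^{-\chi(|w|-j)}$. This therefore happens for at most $\eta|w|+C(d)$ values of $j$. A tree with at most $m$ children at each vertex, and at most $b$ branching vertices on each path from the root, has at most $m^b$ leaves. Since $|w|\le C\log(1/r)$ and $\eta$ is arbitrary, the claim follows.

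(3) Let $V\subset J$ be the non-empty compact set of points near which $\rho$ is not constant. Since $M\rho=\rho$, every point of $V$ has an image $f_i(z)\in V$. So the points of $\tilde J$ whose whole orbit lies over $V$ form a non-empty compact forward invariant set, which carries an ergodic measure. If $(\omega,z)\notin O$ and $f_{\omega_1}(z)\in V$, then $z\in V$, because the other terms of $M\rho$ are constant near $z$. By (T1), the whole backward orbit of some point of $\Sigma$ therefore lies over $V$. Backward orbits are dense, so $V=J$.
\end{proof}

\section{Local Symmetries of the Julia Set}\label{sec:sym}

Throughout this section $f$ is typical and $\rho$ is a limit state function.

\begin{defn}
A \emph{symmetry} is a conformal map $\sigma$, on an open set $U$ meeting $J$, such that $\sigma(J\cap U)=J\cap\sigma(U)$. It is \emph{good at} $z\in J\cap U$ if there is $c>0$ such that, near $z$, we have $\sigma^\star\nu=c\nu$ and $\rho\circ\sigma-c\rho$ is constant.
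\end{defn}

Compositions and inverses of good germs are good. Suppose that $f_u$ is conformal on a disc $U$ meeting $J$, and that all other words of length $|u|$ map $U$ into $F(G)$. Then $f_u|_U$ is a symmetry, and it is good at every point of $J\cap U$, with $c=1/p_u$. We call such a map \emph{elementary}. For example, the common prefix of a $K$-simple disc is elementary on that disc. By (T3), a preperiodic point $z$ has a unique coding, every prefix of this coding is elementary near $z$, and all small discs centred at $z$ are $K$-simple for some $K$.

Our aim is the following proposition.

\begin{prop}\label{prop:sym}
Let $\sigma$ be a conformal map on $U$ with $\sigma^\star\nu=c\nu$ for some constant $c>0$. Then $\rho\circ\sigma-c\rho$ is constant near $\nu$-almost every point of $U$.
\end{prop}

Fix a repelling periodic point $a$ of $f_1$ with least period $n_a\ge2$, and put $F:=f_1^{n_a}$. Its multiplier $\mathfrak m$ is not real, by (T5). Let $\Delta$ be a small round disc about $a$ in the Koenigs coordinate, containing no other point of the cycle. Let $F^{-1}$ denote the branch fixing $a$. In the Koenigs coordinate, $J\cap\Delta$ is the trace of a closed set $A\ne\C$ with $\mathfrak mA=A$. By a \emph{preimage of $a$} we mean a point mapped to $a$ by some $f_u$. These points are preperiodic and dense in $J$.

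\begin{lem}\label{lem:discrete}
If symmetries $\sigma_n$ on a disc $U$ converge locally uniformly to a conformal map $\sigma$, then $\sigma$ is a symmetry and $\sigma_n=\sigma$ for all large $n$.
\end{lem}

\begin{proof}
The limit is a symmetry because $J$ is closed.

We first claim that symmetries $\gamma_n$ which converge to the identity near a preimage $b$ of $a$ eventually fix $b$. Using an elementary map and the Koenigs coordinate, we may assume that $b=0$ and that the $\gamma_n$ preserve $A$ near $0$. Suppose $\gamma_n(0)\ne0$ along a subsequence, and choose $k_n$ with $1\le|\mathfrak m^{k_n}\gamma_n(0)|<|\mathfrak m|$. A subsequence of the maps $x\mapsto\mathfrak m^{k_n}\gamma_n(\mathfrak m^{-k_n}x)$ converges to a translation by some $e\ne0$, and $A+e=A$. Then $A$ is invariant under translation by $\mathfrak m^{-k}e$ for every $k$. Since $\mathfrak m$ is not real, these translations generate a dense subgroup of $\C$. This contradicts $A\ne\C$.

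Now transfer $\gamma_n:=\sigma^{-1}\circ\sigma_n$ from a preimage of $a$ to the Koenigs coordinate. By the claim, $\gamma_n(0)=0$ for large $n$. Let $b\ne0$ be a preimage of $a$ close to $0$. If $\gamma_n$ is not the identity, then it moves some point $\mathfrak m^{-k_n}b$ with $k_n\ge0$. The maps $x\mapsto\mathfrak m^{k_n}\gamma_n(\mathfrak m^{-k_n}x)$ converge to the identity near $b$ and move $b$. By the claim this can happen for only finitely many $n$.
\end{proof}

\begin{lem}\label{lem:rec}
Let $\sigma$ be a symmetry near $z\in J$. Suppose that $B(z,r_n)$ and $B(\sigma(z),r_n)$ are $K$-simple, with prefixes $u_n$ and $v_n$, where $r_n\to0$. After passing to a subsequence, the following holds.
\begin{enumerate}
\item The points $z_n:=f_{u_n}(z)$ converge. On a disc $U_*$ centred at their limit, the maps $f_{v_n}\circ\sigma\circ f_{u_n}^{-1}$ all equal one symmetry $\sigma_*$.
\item For $n$ large and $n'\gg n$, write $u_{n'}=u_nw$ and $v_{n'}=v_nw'$. The branch $\phi$ of $f_w^{-1}$ with $\phi(z_{n'})=z_n$ maps $U_*$ compactly into itself, and $\sigma_*=f_{w'}\circ\sigma_*\circ\phi$. The fixed point $x$ of $\phi$ and its image $\sigma_*(x)$ are fixed points of $f_w$ and $f_{w'}$ with equal multipliers.
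\item If $z$ is preperiodic, then $z_n=x$ and $\sigma(z)$ is preperiodic.
\end{enumerate}
\end{lem}

\begin{proof}
The maps in (1) are symmetries on discs $B(z_n,c)$, with $c>0$ independent of $n$. They are uniformly bounded, and their derivatives are bounded above and below. So (1) follows from Montel's theorem and Lemma \ref{lem:discrete}.

The words $u_n$ are prefixes of a coding of $z$, the words $v_n$ are prefixes of a coding of $\sigma(z)$, and their lengths tend to infinity. The branch $\phi=f_{u_n}\circ f_{u_{n'}}^{-1}$ maps $U_*$ into a neighbourhood of $z_n$ which shrinks as $n'\to\infty$. Comparing the expressions for $\sigma_*$ at $n$ and at $n'$ gives (2).

If $z$ is preperiodic, then we may take $z_n$ constant. Then $z_n=x$, and $f_{v_n}(\sigma(z))=\sigma_*(x)$ is periodic.
\end{proof}

We say that a symmetry has \emph{property} (P) if it maps preperiodic points to preperiodic points. Elementary maps and their inverses have this property.

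\begin{lem}\label{lem:good}
A symmetry $\sigma$ with property (P) is good at some point.
\end{lem}

\begin{proof}
\emph{Step 1: linearisation.} Let $y$ be a preimage of $a$ in the domain of $\sigma$. Both $y$ and $\sigma(y)$ are preperiodic, so Lemma \ref{lem:rec} applies. The point $x$ lies on the cycle of $a$, and $w$ consists of letters $1$. By (T5), the point $\sigma_*(x)$ lies on the same cycle, and $w'=w$. Appending letters $1$, we obtain words $u,v$ with $f_u(y)=a=f_v(\sigma(y))$, such that $f_v\circ\sigma\circ f_u^{-1}$ commutes with an iterate of $F$ near $a$. This germ is therefore multiplication by a constant $c$ in the Koenigs coordinate. Appending further letters $1$, we may arrange $|\mathfrak m|^{-1}<|c|\le1$.

Since it commutes with $F^{-1}$, this linear map is a symmetry with property (P) on all of $\Delta$. Call it $\sigma_0$. By Lemma \ref{lem:discrete} there are only finitely many linear symmetries with $|\mathfrak m|^{-1}<|c|\le1$.

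\emph{Step 2: closing a loop.} Fix a point $h\in\Delta\setminus\{a\}$ which is mapped to $a$ by an iterate of $f_1$. Applying Step 1 repeatedly at $h$ gives linear symmetries $\sigma_1,\sigma_2,\dots$ with
\[
\sigma_j\circ\phi_j=\phi_j^*\circ\sigma_{j+1}\quad\text{near }a .
\]
Here $\phi_j$ is an inverse branch of an iterate of $f_1$ with $\phi_j(a)=h$, and $\phi_j^*$ is an inverse branch of an element of $G$. Composing on the right with a high power of $F^{-1}$, we may assume that both branches map $\Delta$ compactly into $\Delta\setminus\{a\}$, and that the identity holds on $\Delta$.

Choose $i<l$ with $\sigma_i=\sigma_l$. Put $\phi:=\phi_i\circ\dots\circ\phi_{l-1}$, and define $\phi^*$ in the same way. Then for all $n\ge0$,
\[
\sigma_i\circ\phi\circ F^{-n}=\phi^*\circ F^{-n}\circ\sigma_i .
\]

\emph{Step 3: identifying $\sigma_i$.} Let $x_n$ be the fixed point of $\phi\circ F^{-n}$. These are distinct periodic points of $f_1$, and they converge to $\phi(a)$. The point $\sigma_i(x_n)$ is periodic and has the same multiplier as $x_n$. By (T5), for large $n$ it lies on the $f_1$-cycle of $x_n$.

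This cycle consists of a bounded number of forward images of $x_n$, together with backward images of $x_n$ taken along the cycle of $a$. The latter approach the cycle of $a$ at a uniform rate. On the other hand, $\sigma_i(x_n)$ converges to $\sigma_i(\phi(a))\in\Delta\setminus\{a\}$. Hence there are fixed $k,k'\ge0$ with $f_1^k(\sigma_i(x_n))=f_1^{k'}(x_n)$ for infinitely many $n$. By the identity theorem, $f_1^k\circ\sigma_i=f_1^{k'}$ near $\phi(a)$. The points $\phi(a)$ and $\sigma_i(\phi(a))$ are preperiodic, so both iterates are elementary there. Thus $\sigma_i$ is good at $\phi(a)$.

Each $\sigma_j$ commutes with $F^{-1}$. So if it is good at one point, then it is good at points arbitrarily close to $a$. Going back through the relations of Steps 2 and 1, we find that $\sigma_{i-1},\dots,\sigma_0$, and finally $\sigma$, are good at some point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
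We may assume that $U$ meets $J$. Then $\sigma$ is a symmetry, because $\nu$ has support $J$. By (T2), \eqref{eq:badscales} and Birkhoff's theorem, for $\nu$-almost every $z$ the scales at which $B(z,\e^{-s})$ is not $K$-simple have upper density tending to zero as $K\to\infty$. Since $\sigma$ preserves the class of $\nu$, Lemma \ref{lem:rec} applies at $\nu$-almost every $z\in U$. Almost every $z$ is not preperiodic, since there are countably many preperiodic points, each has a unique coding, and $\tilde\nu$ has no atoms. Fix such a $z$.

As $n'\to\infty$, the fixed points in Lemma \ref{lem:rec}(2) converge to $z_n$, which is not periodic. So there are two distinct such fixed points, $x$ and $\hat x$. Let $\phi$ be the branch which fixes $x$. Near $x$ the map $\sigma_*$ is linear in the Koenigs coordinates at $x$ and $\sigma_*(x)$. It sends the preperiodic points $\phi^k(\hat x)\ne x$, which converge to $x$, to preperiodic points. Therefore, for every preperiodic $y$ near $x$, the point $\sigma_*(y)$ is the value of a function \eqref{eq:test}. It lies in $J$. By (T4) and Lemma \ref{lem:rec}(3), it is preperiodic. Thus $\sigma_*$ has property (P) near $x$.

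By Lemma \ref{lem:good} there is a disc $U'\subset U_*$, centred in $J$, such that $\sigma_*$ is good at all points of $J\cap U'$. Then $\sigma$ is good at all points of $J\cap f_{u_n}^{-1}(U')$. By \eqref{eq:conf}, this set carries a proportion of $\nu(B(z,r_n))$ which is bounded below independently of $n$. So $z$ is not a density point of the set where $\sigma$ is not good. By the Besicovitch density theorem, that set has measure zero. At a good point the constant is necessarily $c$.
\end{proof}

\section{Application to Random Complex Dynamics}\label{sec:appl}

Throughout this section $f$ is typical and $\rho$ is a non-constant limit state function. By Lemma \ref{lem:dec}, on a small disc $\rho$ and $\nu$ are sums over the same words with the same weights. The terms of the second sum cannot cancel, and we use this to control the first.

\begin{prop}\label{prop:main}
Let $\eps>0$ and $C_0>1$. For all sufficiently small $r$, and every $z\in J$ with $\nu(B(z,4r))\le C_0\,\nu(B(z,r))$, we have
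\[
\osc(\rho,B(z,2r))\ge r^{\eps-t}\,\nu(B(z,r)).
\]
\end{prop}

\begin{proof}
Suppose that the inequality fails for a sequence of discs with $r\to0$. All limits below are taken along this sequence.

\emph{Step 1: a random square.} Put $S:=S(z,2r)$, $\ell_n:=2^{-n}r/(10L)$ and $N:=\lfloor\eps\log_2(1/r)/(3+|t|)\rfloor$. For $\theta\in[0,\ell_0)^2$, let $\mathcal D_n$ be the grid of half-open squares of side $\ell_n$ with a vertex at $\theta$. Let $\Omega_\theta$ be the union of the squares of $\mathcal D_0$ which meet $B(z,r)$.

Choose $\theta$ and $\xi=(\omega,y)$ at random, according to the normalised restriction of $d\theta\,d\tilde\nu$ to $\{y\in\Omega_\theta\}$. Independently, choose $k$ uniformly in $\{0,\dots,N-1\}$. Let $w\in S$ be the prefix of $\omega$, and let $Q_n\in\mathcal D_n$ be the square containing $y$. Given $\theta$ and $Q_n$, the probability that $w=v$ is $\nu^v(Q_n)/\nu(Q_n)$. The choice of $\ell_0$ ensures that no prefix of a word in $S$ is a stopping word for a disc of radius at most $2\ell_0$ centred in $\Omega_\theta$. We record three facts, for each fixed $j\ge0$ and small $r$.

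(a) With probability at least $1-\eps(K)$, the words in $S_w(y,2\ell_{k+j})$ have a common prefix $u$ with $2\ell_{k+j}|f_u'(y)|\ge\e^{-K}$. Here $\eps(K)\to0$ as $K\to\infty$, and $\eps(K)$ does not depend on $j$.

Indeed, by \eqref{eq:mass} and the doubling hypothesis, $r^t\sum_{v\in S}p_v\le C\nu(B(z,r))$. So by conformality the law of $\tilde f^{|w|}\xi$ is at most $C\tilde\mu$. In Lemma \ref{lem:simple} only $O(N)$ of the intervals $E_i(K)$ with $i\ge|w|$ are relevant. Each of them excludes, on average, at most
\[
C\int_{\{\log(2/D)\ge K\}}\log(2/D)\,d\tilde\mu
\]
values of $k$. This tends to zero as $K\to\infty$, by (T2).

(b) The probability that $y$ lies within $\eta\ell_{k+j}$ of $\partial Q_{k+j}$ is at most $C\eta$. The probability that $y$ lies within $\ell_{k+j}/8$ of the centre of $Q_{k+j}$ is at least a constant $c_1>0$, independent of $j$. Both statements follow by averaging over $\theta$.

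(c) We have
\begin{equation}\label{eq:pinsker}
\E\sum_{Q\in\mathcal D_{k+j},\,Q\subset Q_k}\left|\frac{\nu^w(Q)}{\nu^w(Q_k)}-\frac{\nu(Q)}{\nu(Q_k)}\right|\longrightarrow0 .
\end{equation}
Indeed, the conditional entropies satisfy
\[
\frac1N\sum_{n<N}\bigl(H(w\mid\theta,Q_n)-H(w\mid\theta,Q_{n+j})\bigr)\le\frac{j\log\card S}{N}.
\]
The right side tends to zero by Corollary \ref{cor:typ}(2), and Pinsker's inequality gives \eqref{eq:pinsker}. The left side of \eqref{eq:pinsker} is also the mean $\ell^1$-distance between the conditional laws of $w$ given $Q_{k+j}$ and given $Q_k$.

\emph{Step 2: one term oscillates.} Put $Q':=Q_{k+j}$ and $\ell:=\ell_{k+j}$. Let $\|\cdot\|$ denote the oscillation on the disc of radius $\ell/4$ concentric with $Q'$. For $v\in S$ put
\[
\Phi_v:=\ell^t\rho^v/\nu^v(Q'),
\]
with $\Phi_v:=0$ if the denominator vanishes. By \eqref{eq:osc} we have $\|\Phi_v\|\le C_1$, and $\|\rho^v\|=0$ if $\nu^v(Q')=0$. So on this disc, up to an additive constant,
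\[
\frac{\ell^t\rho}{\nu(Q')}=\sum_{v\in S}\frac{\nu^v(Q')}{\nu(Q')}\,\Phi_v .
\]
Write $w_1:=w$. Let $w_2$ be an independent sample from the conditional law of $w$ given $(\theta,k,Q')$. Then
\begin{equation}\label{eq:triangle}
\E\,\frac{\ell^t\|\rho\|}{\nu(Q')}\ge\E\|\Phi_{w_1}\|-\E\|\Phi_{w_1}-\Phi_{w_2}\| .
\end{equation}

Fix $K_0$ with $\eps(K_0)<c_1/2$. With probability at least $c_1/2$, the event in (a) holds for $K_0$ and $y$ is within $\ell/8$ of the centre of $Q'$. Then on $Q'$ we have $\rho^w=\rho^u+\mathrm{const}$ and $\nu^w=\nu^u$, so $\nu^w(Q')\le Cp_u\ell^t$. Moreover, $f_u(B(y,\ell/8))$ contains a disc of fixed radius centred in $J$. By Corollary \ref{cor:typ}(3) and compactness, the oscillation of $\rho$ on such discs is bounded below. Hence
\[
\E\|\Phi_{w_1}\|\ge c_2>0,
\]
where $c_2$ does not depend on $j$.

\emph{Step 3: different terms agree.} Put $\eta:=c_2/(20C_1)$. We show that, for a suitable $j$ and along a subsequence,
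\begin{equation}\label{eq:agree}
\limsup\E\|\Phi_{w_1}-\Phi_{w_2}\|\le4C_1\eta .
\end{equation}
By (c), it makes no difference in the limit if $w_2$ is sampled given $(\theta,k,Q_k)$ instead. We do so. Then $(w_1,Q_k)$ and $(w_2,Q_k)$ have the same law.

Let $\Xi$ be the map $x\mapsto\ell_kx+b$ which sends the unit square $q$ onto $Q_k$. By (a) and (b) with $j=0$, there is an event $\mathcal E$ of probability at least $1-\eta$, determined by $(\theta,k,Q_k,w_1,w_2)$, on which the following holds for $i=1,2$. There is a word $u_i$ with
\[
\nu^{w_i}=\nu^{u_i}\quad\text{and}\quad\rho^{w_i}=\rho^{u_i}+\mathrm{const}\quad\text{on }Q_k .
\]
The map $g_i:=f_{u_i}\circ\Xi$ lies in a fixed compact family of conformal maps on a neighbourhood of $\overline q$. The number $M_i:=g_i^\star\nu(q)$ lies in a fixed compact subset of $(0,\infty)$. Given these data, the point $\hat y:=\Xi^{-1}(y)$ has law $M_1^{-1}g_1^\star\nu|_q$.

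Pass to a subsequence along which the law of $(g_1,g_2,M_1,M_2,\hat y)$, restricted to $\mathcal E$, converges weakly. If $\varphi$ is continuous with compact support in the interior $q^\circ$, then $\int\varphi\,d(g^\star\nu)$ depends continuously on $g$. So in the limit the following hold.
\begin{itemize}
\item Almost surely $M_1^{-1}g_1^\star\nu=M_2^{-1}g_2^\star\nu$ on $q^\circ$. This follows from \eqref{eq:pinsker}, applied with arbitrarily large values of $j$.
\item Almost surely $\hat y\in q^\circ$, by (b), and the conditional law of $\hat y$ is $M_1^{-1}g_1^\star\nu|_{q^\circ}$.
\end{itemize}
By Proposition \ref{prop:sym}, applied to $g_2\circ g_1^{-1}$, the function
\[
\Gamma:=\frac{\rho\circ g_1}{M_1}-\frac{\rho\circ g_2}{M_2}
\]
is almost surely constant near $\hat y$. Choose $j$ so large that, in the limit, $\osc(\Gamma,B(\hat y,2^{1-j}))=0$ outside an event of measure at most $\eta$. This oscillation is a continuous function of the data. So before the limit, for every $\eta'>0$, the probability that $\mathcal E$ occurs and the oscillation is at least $\eta'$ has upper limit at most $\eta$.

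Put $\pi_i:=\nu^{w_i}(Q')/\nu^{w_i}(Q_k)$. On $\mathcal E$, if $\pi_i>0$, then up to an additive constant,
\[
\Phi_{w_i}\circ\Xi=\frac{2^{-jt}}{\pi_i}\cdot\frac{\rho\circ g_i}{M_i}.
\]
The probability that $\pi_1\le\eta'$ is at most $4^j\eta'$, and $\pi_1-\pi_2\to0$ in probability by \eqref{eq:pinsker}. So for every $\eta'>0$, the probability that $\|\Phi_{w_1}-\Phi_{w_2}\|\ge\eta'$ has upper limit at most $2\eta$. Since $\|\Phi_{w_1}-\Phi_{w_2}\|\le2C_1$, this proves \eqref{eq:agree}.

\emph{Step 4: conclusion.} By \eqref{eq:triangle} and \eqref{eq:agree}, the random variable $\ell^t\|\rho\|/\nu(Q')$ eventually has mean at least $c_2/2$. It is bounded by $C_1$, so it exceeds $c_2/4$ with probability bounded below. For each $\theta$ and $k$ there are $O(4^{N+j})$ possible squares $Q'$. Hence one of the squares on which it exceeds $c_2/4$ satisfies $\nu(Q')\ge c\,4^{-N}\nu(B(z,r))$. Therefore
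\[
\osc(\rho,B(z,2r))\ge c\,2^{-(2+|t|)N}r^{-t}\nu(B(z,r)).
\]
For small $r$ this contradicts the choice of our discs.
\end{proof}

We can now prove the two main results. By Proposition \ref{prop:typ}, almost every $f\in\mathcal W$ with $\delta(f)<2$ is typical.

\begin{thm}\label{thm:nocancel}
Let $f$ be typical, and let $\rho$ be a non-constant limit state function. For every $\eps>0$, all $z\in J$ and all sufficiently small $r$,
\[
Q(\rho,z,r)\le r^{-\eps}P(z,r)\qquad\text{and}\qquad Q(\rho,z,2r)\ge r^\eps P(z,r).
\]
Consequently, $Q_*(\rho,z)$ and $Q^*(\rho,z)$ are the lower and upper limits of $\log P(z,r)/\log r$ as $r\to0$.
\end{thm}

\begin{proof}
The first inequality follows from \eqref{eq:osc} and Corollary \ref{cor:typ}(2).

By \eqref{eq:mass} there is $A_0$ such that $\nu(B(x,s))\ge s^{A_0}$ for all $x\in J$ and all small $s$. Choose $w\in S(z,r)$ with $p_w=P(z,r)$, and choose $y\in B(z,r)$ with $f_w(y)\in J$. By \eqref{eq:conf},
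\[
\nu(B(y,s))\ge\nu^w(B(y,s))\ge c\,(s/r)^{A_0}p_wr^t\qquad\text{for }s\le r .
\]
If $C_0=C_0(\eps)$ is large, then some $s=4^{-n}r\in[r^{1+\eps},r/4]$ satisfies $\nu(B(y,4s))\le C_0\nu(B(y,s))$. For otherwise $\nu(B(y,r^{1+\eps}))$ would be smaller than $r^{(1+\eps)A_0}$. Proposition \ref{prop:main} now gives
\[
2Q(\rho,z,2r)\ge\osc(\rho,B(y,2s))\ge s^{\eps-t}\nu(B(y,s))\ge r^{C\eps}P(z,r),
\]
where $C$ does not depend on $\eps\in(0,1)$.
\end{proof}

\begin{thm}\label{thm:mf}
Let $f$ be typical. Then assertions (1) and (2) of Theorem \ref{thm:A} hold for every $p$ and every non-constant limit state function $\rho$.
\end{thm}

\begin{proof}
By \cite[Proposition 4.6]{JS15}, the equality $\alpha_-=\alpha_+$ forces $f_1$ to be conjugate to a power map. The repelling cycles of a power map have real multipliers, so this is excluded by (T5). By \cite[Theorem 4.5 (1)]{JS15} we then have $-t'(\R)=(\alpha_-,\alpha_+)$.

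By \eqref{eq:mass}, every $w\in S(z,r)$ satisfies $p_w^\beta r^{t(\beta)}\le C(\beta)$. As $\beta\to\pm\infty$, the quotient $-t(\beta)/\beta$ tends to $\alpha_\mp$. Hence $r^{\alpha_++\eps}\le p_w\le r^{\alpha_--\eps}$ for all small $r$, uniformly in $z$. Together with Theorem \ref{thm:nocancel} and the local constancy of $\rho$ on $F(G)$, this proves (1).

Let $\alpha=-t'(\beta)$, and put $s:=\beta\alpha+t(\beta)=-t^*(-\alpha)$. A point $z$ in any of the four level sets lies in $J$ and satisfies $Q_*(\rho,z)\le\alpha\le Q^*(\rho,z)$. Use the first of these inequalities if $\beta\ge0$, and the second if $\beta<0$. By Theorem \ref{thm:nocancel} we find $r_n\to0$ with $P(z,r_n)^\beta\ge r_n^{\beta\alpha+o(1)}$. By \eqref{eq:mass},
\[
\liminf_{r\to0}\frac{\log\nu_\beta(B(z,r))}{\log r}\le s .
\]
So each level set has dimension at most $s$, by \cite[Proposition 4.9]{Fa}.

For the lower bound, consider a $\tilde\mu_\beta$-typical point $(\omega,z)$. By Birkhoff's theorem, $S_n\psi/S_n\zeta\to\alpha$. By (T2), we have $D_j>0$ for all $j$ and $\log D_j=o(j)$. So by Lemma \ref{lem:simple} the disc $B(z,r)$ is $K$-simple with $K=o(\log(1/r))$. All words $w\in S(z,r)$ therefore agree with $\omega$ except in their last $o(\log(1/r))$ letters, and $p_w=r^{\alpha+o(1)}$. Theorem \ref{thm:nocancel} gives $z\in R(\rho,\alpha)$. By \eqref{eq:mass} and Corollary \ref{cor:typ}(2), we have $\nu_\beta(B(z,r))\le r^{s-o(1)}$. These properties hold for $\nu_\beta$-almost every $z$. So $\dim_HR(\rho,\alpha)\ge s$ by \cite[Proposition 4.9]{Fa}. Since $R(\rho,\alpha)$ is contained in the other three sets, the proof is complete.
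\end{proof}

\section{Examples}\label{sec:ex}

\begin{enumerate}
\item Every expanding multi-map with the separation condition, and in particular each example in \cite[Section 6]{JS15}, lies in an admissible component. Theorem \ref{thm:A} applies to almost every member of that component with $\delta<2$, however its generators overlap. If such a semigroup has at least two minimal sets, then the probability of converging to one of them is a non-constant limit state function, by Corollary \ref{cor:typ}(1) and \cite[Theorem 3.15]{Su11}.

\item Let $2\le m<d$, and let $\mathcal X$ be the space of $m$-tuples of polynomials of degree $d$. The multi-map $(z^d,\dots,z^d)$ is expanding, with
\[
\delta=1+\frac{\log m}{\log d}<2 .
\]
For small $s>0$ consider $f_i(z)=\e^{si}z^d$. Its inverse branches act on $u=\log|z|$ by $u\mapsto(u-si)/d$. These maps send the interval $[-sm/(d-1),-s/(d-1)]$ to disjoint subintervals, so $f$ satisfies the separation condition. Hence the component of $(z^d,\dots,z^d)$ is admissible, and Theorems \ref{thm:A} and \ref{thm:B} hold for almost every multi-map near $(z^d,\dots,z^d)$. They apply to the probability of escaping to infinity, which equals $0$ near the origin and $1$ near $\infty$.

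\item In (2), take $f_1(z)=z^d$ and $f_2(z)=(z-b)^d+b$ with $b\ne0$ small. The circle $J(f_2)$ meets both Fatou components of $f_1$. After any small perturbation, $J(f_2)$ is still a Jordan curve with this property, so it meets $J(f_1)$. Thus the separation condition fails on an open set of multi-maps to almost all of which our theorems apply.

\item Exceptional multi-maps exist. Let $m=3<d$, and take $f_1=f_2=z^d$ and $f_3=\e^sz^d$ with $s>0$ small. This multi-map lies in the component of (2). Its semigroup is generated by a separated pair, so the probability of escaping to infinity is continuous, and $\dim_HJ=1+\log2/\log d$. If the $p_i$ are not all equal, then $\alpha_-<\alpha_+$. But the maximum of $-t^*(-\alpha)$ is $\delta=1+\log3/\log d$, so Theorem \ref{thm:A}(2) fails. For the same reason, the formula fails whenever $\delta>2$ and $\alpha_-<\alpha_+$.
\end{enumerate}

\end{document}
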